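\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[british]{babel}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\pica}{\Pi^1_1\text{-}\mathsf{CA}}
\newcommand{\ot}{\mathsf{OT}}
\newcommand{\tw}{\mathcal TW[\nu]}
\newcommand{\lv}{\operatorname{lv}}
\newcommand{\wid}{\operatorname{wd}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\tr}{\operatorname{tr}}

\title[The immersion theorem and $\Pi^1_1$-comprehension]{The immersion theorem goes beyond\\ $\Pi^1_1$-comprehension with full induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

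\begin{abstract}
The immersion theorem asserts that any infinite sequence of finite graphs contains a graph that can be immersed into a later one. It was conjectured by C.~Nash-Williams and proved by N.~Robertson and P.~Seymour. The known lower bound on its logical strength, the ordinal $\psi_0(\Omega_\omega)$, dates from 1987. M.~Krombholz and M.~Rathjen have posed the problem of raising this bound, and they have suggested that a labelled version of the theorem might exceed $\pica$, the system of $\Pi^1_1$-comprehension with full induction. We show that no labels are needed. Over $\rca_0$, the immersion theorem implies that $\psi_0(\Omega_\omega\cdot\Omega_3)$ is well founded, so that it is unprovable in $\pica$. Its restriction to planar graphs of maximum degree at most~$\Delta$ is provable in $\pica$ precisely for $\Delta\leq 3$. The proof adapts A.~Freund's linearization of recursive data types with gap condition.
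\end{abstract}

\keywords{Immersion theorem, gap condition, Kruskal fixed points, collapsing functions, reverse mathematics, ordinal analysis}
\subjclass[2020]{03B30, 03F15, 03F35, 05C83, 06A07}

\maketitle

\section{Introduction}

Let us first state the theorem that will be analysed. All graphs are finite and loopless, while parallel edges are allowed. An \emph{immersion} of $H$ into $G$ consists of an injection $\iota:V(H)\to V(G)$ and, for each edge of $H$ with ends $u$ and $v$, a path from $\iota(u)$ to $\iota(v)$ in~$G$, such that no edge of $G$ lies on two of these paths. The immersion theorem for a class of graphs says that any infinite sequence $G_0,G_1,\ldots$ in the class admits $i<j$ with an immersion of $G_i$ into~$G_j$. For the class of all graphs, this was conjectured by C.~Nash-Williams~\cite{nw}. N.~Robertson and P.~Seymour~\cite{gm23} proved it at the end of their series on graph minors.

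The theorem is known to need strong axioms. H.~Friedman has extended Kruskal's theorem to trees with finitely many labels and a gap condition, and he has shown that the result implies the well foundedness of $\psi_0(\Omega_\omega)$, the proof theoretic ordinal of $\pica_0$ (see~\cite{simpson85}, and~\cite{simpson09} for the axiom systems). Together with Robertson and Seymour~\cite{frs}, he derived this tree theorem from the graph minor theorem. Planar graphs of maximum degree three suffice for the derivation (see also~\cite{fom}), and hence the same lower bound applies to immersions. Much later, M.~Krombholz and M.~Rathjen~\cite{krombholz,kr} extracted an upper bound from the proof of Robertson and Seymour. They place the ordinal of the immersion theorem between $\psi_0(\Omega_\omega)$ and~$\psi_0(\Omega_\omega^{\omega^\omega})$.

Inside this corridor lies the ordinal $\psi_0(\Omega_\omega\cdot\varepsilon_0)$ of the system $\pica$, in which induction is available for all formulas. Krombholz and Rathjen pose the problem of raising the lower bound for immersions. They show that $\pica$ cannot prove a certain statement about trees that have gap labels from~$\omega$ and further labels from a well quasi order. Their proposal is to transfer this result to the immersion theorem for graphs with such labels (see~\cite[Section~4]{kr}). As far as we know, no such transfer has been achieved. In the present paper we pass the ordinal of $\pica$ with unlabelled planar graphs of bounded degree.

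Our approach comes from A.~Freund's work on a uniform Kruskal-Friedman theorem~\cite{freund}, which builds on~\cite{frw} and~\cite{kriz}. There the multiset of subtrees at a vertex is replaced by an element of $W(X)$, for a rather arbitrary transformation~$W$ of partial orders. This yields a recursive data type $\tw$ with gap labels from~$\nu$. By~\cite[Theorem~4.4]{freund}, any natural linearization of~$W$ lifts to a linearization of $\tw$ by collapsing functions. So the strength of a gap condition can be increased by a better choice of~$W$, even when $\nu$ stays small. We shall take $\nu\leq3$ and let $W(X)$ consist of planar graphs.

\begin{definition}\label{def:W}
A \emph{piece} is a planar cubic graph with at least eight vertices in which every edge cut with two or more vertices on each side has at least four edges. For a set $X$ with a binary relation~$\leq$, let $W(X)$ consist of the pairs $(P,\lambda)$ of a piece~$P$ and a partial function $\lambda$ from $V(P)$ to~$X$ that leaves some vertex unlabelled. We write $(P,\lambda)\leq(P',\lambda')$ if there is an immersion $\iota$ of $P$ into $P'$ that sends each labelled vertex $v$ to a labelled vertex with $\lambda(v)\leq\lambda'(\iota(v))$.
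\end{definition}

Note that pieces are $3$-edge-connected. Since they are cubic, the paths of an immersion between pieces can only meet in common ends. The following is the instance of \cite[Definition~1.3]{freund} that we need. We do not identify isomorphic objects, as antisymmetry will play no role.

\begin{definition}\label{def:TW}
For $0<\nu<\omega$, the set $\tw$ is generated by the following clause: it contains a term $\kappa(\alpha,\sigma)$ whenever we have $\alpha<\nu$ and all labels of $\sigma=(P,\lambda)$ have already been generated. Recursively, we put
\begin{equation*}
\kappa(\alpha,\sigma)\leq\kappa(\beta,\tau)\quad:\Leftrightarrow\quad\alpha\leq\beta\text{ and }\big(\sigma\leq\tau\text{ or }\kappa(\alpha,\sigma)\leq t\text{ for a label $t$ of }\tau\big).
\end{equation*}
\end{definition}

We call $\alpha=\lv(s)$ the \emph{level} and $\sigma$ the \emph{body} of $s=\kappa(\alpha,\sigma)$. The occurrences of subterms of $s$ are its \emph{nodes}. They form a tree with root~$s$, and the nodes other than the root are called \emph{proper}. By unfolding the recursion, we see that $s\leq t$ holds precisely if it has a \emph{witness}. This is a node $t'$ of $t$ such that the body of $s$ is below the body of~$t'$ and all nodes on the path from $t$ to $t'$ have level at least~$\lv(s)$.

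Ordinals will be represented in the notation system of W.~Buchholz~\cite{buchholz}, which is recalled in Section~\ref{sect:collapse}. Our main result reads as follows.

\begin{theorem}\label{thm:main}
For $\nu\in\{1,2,3\}$, the following is provable in $\rca_0$: the immersion theorem for planar graphs of maximum degree at most $\nu+3$ implies that $\psi_0(\Omega_\omega\cdot\Omega_\nu)$ is well founded.
\end{theorem}

The proof also shows that the immersion order has maximal order type at least $\psi_0(\Omega_\omega\cdot\Omega_3)$. To derive unprovability, we rely on the classical ordinal analysis of $\pica$ (see~\cite{bfps,bs}, and~\cite{kr} for the value in the present notation). It shows that $\pica$ proves the well foundedness of each ordinal below $\psi_0(\Omega_\omega\cdot\varepsilon_0)$. It also shows, over primitive recursive arithmetic, that $\pica$ is consistent if $\psi_0(\Omega_\omega\cdot\varepsilon_0)$ contains no infinite primitive recursive descending sequence. The two corollaries below are proved at the end of the paper.

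\begin{corollary}\label{cor:threshold}
The immersion theorem is unprovable in $\pica$. Its restriction to planar graphs of maximum degree at most $\Delta$ is provable in $\pica$ if and only if we have $\Delta\leq3$.
\end{corollary}

This contrasts with the minor theorem for planar graphs, which is equivalent to the well foundedness of $\psi_0(\Omega_\omega)$ without any bound on degrees~\cite{frs,kr}. We also obtain an independent statement about finite objects only.

\begin{corollary}\label{cor:finite}
The following true statement is unprovable in $\pica$: for each~$c$ there is an $n$ such that any sequence $G_0,\ldots,G_n$ of planar graphs with maximum degree at most four and $|V(G_i)|\leq c+i$ admits $i<j$ with an immersion of $G_i$ into~$G_j$.
\end{corollary}

We do not determine the precise ordinal of the immersion theorem. A gap between $\psi_0(\Omega_\omega\cdot\Omega_3)$ and the upper bound of Krombholz and Rathjen remains.

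Let us outline the proof of Theorem~\ref{thm:main}. A \emph{quasi embedding} is a map that reflects the order. We will construct quasi embeddings
\begin{equation*}
\psi_0(\Omega_\omega\cdot\Omega_\nu)\xrightarrow{\quad f\quad}\{t\in\tw\,|\,\lv(t)=0\}\xrightarrow{\quad I\quad}\text{graphs under immersion}.
\end{equation*}
The map $I$ from Section~\ref{sect:graphs} joins pieces by bundles of parallel edges. To read a gap label as a number of disjoint connections is the idea of~\cite{frs}, and its use for immersions follows the proposal in~\cite{kr}. The main work is done in Section~\ref{sect:pieces}, where we linearize $W$ by terms with infinitely many levels of collapsing. These terms are turned into trees of grids. Immersions need not respect the tree structure, because one large grid can absorb many small ones. We show that this does no harm. The normal form condition for collapsing functions confines larger labels to parts of the graph that lie behind thin cuts, and planarity prevents an immersion from fetching labels from there. In Section~\ref{sect:collapse} we lift the linearization from $W$ to $\tw$, along the lines of~\cite[Theorem~4.4]{freund}, in order to obtain~$f$.

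All our maps are primitive recursive, and the arguments about them concern finite objects only. Plane graphs can be represented by drawings with rational coordinates. Hence the formalization in $\rca_0$ is routine.

\section{Kruskal fixed points as graphs}\label{sect:graphs}

In this section, we show that the immersion order contains the elements of level zero in $\tw$, for $\nu\leq 3$. We first record a source of pieces. To \emph{truncate} a plane graph means to replace each vertex by a cycle, which has one vertex for each incident edge, in the cyclic order of the drawing.

\begin{lemma}\label{lem:truncate}
Let $K$ be a $4$-edge-connected plane graph with at least two vertices, such that $K-v$ is $2$-edge-connected or a single vertex for every vertex~$v$. Then the truncation of $K$ is a piece.
\end{lemma}
\begin{proof}
The truncation is planar and cubic, and it has at least eight vertices. Consider a non-empty proper set $U$ of vertices that is left by at most three edges. As $K$ is $4$-edge-connected, $U$ splits the cycle of some vertex~$v$. This accounts for at least two edges, so that no other cycle is split and at most one edge of $K$ leaves~$U$. By the assumption on $K-v$, all other cycles lie on the same side, say outside~$U$. Now each vertex in $U$ is incident with an edge of $K$ that leaves~$U$. Thus $U$ is a singleton.
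\end{proof}

In particular, two vertices with $\ell\geq4$ parallel edges give rise to a piece $\Pi_\ell$, the prism with $2\ell$ vertices.

\begin{definition}\label{def:I}
For $t\in\tw$, the graph $I(t)$ is built as follows. For each node $w$ of $t$, take a copy $P_w$ of the piece in its body, and fix an unlabelled vertex $o_w$ of~$P_w$. If $w$ is the label of a vertex~$v$, join $o_w$ to $v$ by $\lv(w)+1$ parallel edges. Finally, add a triangle $z_0z_1z_2$ in which the edge $z_0z_1$ is tripled, and join $z_2$ to~$o_t$ by one edge.
\end{definition}

The graph $I(t)$ is planar, and all degrees lie between $3$ and $\nu+3$. Readers who prefer simple graphs may subdivide each edge once. Due to the lower bound on degrees, an immersion between the subdivided graphs induces one between the original graphs.

\begin{theorem}\label{thm:graphs}
Assume $\nu\leq3$ and consider $s,t\in\tw$ with $\lv(s)=0$. If there is an immersion of $I(s)$ into $I(t)$, then we have $s\leq t$.
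\end{theorem}
\begin{proof}
Let $\iota$ be an immersion. For a node $w$ and a vertex $v$ of $P_w$, the \emph{branch} $B_w(v)$ is the component of $v$ after the edges of $P_w$ have been deleted. The branches of $w$ partition the vertices, and each is left by exactly three edges. Also, each bundle of parallel edges between two pieces is a cut of size at most~$3$. It follows that $z_0$ and $z_1$ are the only two vertices that are joined by four edge-disjoint paths. Hence $\iota$ maps $\{z_0,z_1\}$ onto $\{z_0,z_1\}$.

We claim that each node $r$ of $s$ admits a node $\varphi(r)$ of $t$ such that the vertices of~$P_r$ are mapped into pairwise different branches of~$\varphi(r)$. Any branch in $I(t)$ induces a cut of size at most three in the piece~$P_r$. So it receives at most one vertex of $P_r$, or else it misses at most one. Call it heavy in the second case. We need a node without heavy branches. If there is a heavy branch at all, pick one that is minimal under inclusion, say $B_w(v)$. As it has at least seven vertices, $v$ is joined to a vertex $v'$ in another piece~$P_{w'}$. The branch $B_{w'}(v')$ consists of $v,v'$ and the complement of $B_w(v)$. It receives at most three vertices of $P_r$ and is not heavy. The other branches of $w'$ are proper subsets of $B_w(v)$. Thus we can take $\varphi(r):=w'$.

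For a vertex $v$ of $P_r$, let $\hat v$ be the vertex of $P_{\varphi(r)}$ with $\iota(v)\in B_{\varphi(r)}(\hat v)$. By contracting the branches, we see that $v\mapsto\hat v$ extends to an immersion of $P_r$ into~$P_{\varphi(r)}$. The three edges that leave $B_{\varphi(r)}(\hat v)$ are used by the paths for the three edges of $P_r$ at~$v$. As no other path can leave this branch, all of $B_r(v)$ is mapped into it. By considering~$z_0$, we learn that $v=o_r$ yields $\hat v=o_{\varphi(r)}$.

Now let $v$ have label~$r'$. Then $\hat v$ differs from $o_{\varphi(r)}$, and its branch is no singleton. So $\hat v$ has a label~$t'$. Furthermore, $\varphi(r')$ is a node of~$t'$. Otherwise the branch $B_{\varphi(r)}(\hat v)$, which receives all of $P_{r'}$, would lie within a single branch of~$\varphi(r')$. Pick vertices $y\neq v$ in $P_r$ and $y'\neq o_{r'}$ in $P_{r'}$. They are joined by $\lv(r')+1\leq3$ edge-disjoint paths, since pieces are $3$-edge-connected. For each node $w$ on the path from $t'$ to $\varphi(r')$, the $\lv(w)+1$ parallel edges at $o_w$ separate $\iota(y)$ from $\iota(y')$. This forces $\lv(w)\geq\lv(r')$.

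We can now show that the body of $r$ is below the body of $\varphi(r)$, by induction from the leaves of~$s$. Indeed, the induction hypothesis and the previous paragraph make $\varphi(r')$ a witness for $r'\leq t'$, so that $v\mapsto\hat v$ respects labels. In view of $\lv(s)=0$, it follows that $\varphi(s)$ is a witness for~$s\leq t$.
\end{proof}

\section{Linearizing labelled pieces}\label{sect:pieces}

In this section, we fix a linear order $X$ and construct a quasi embedding of a linear order $D(X)$ into $W(Q(X))$, for a suitable order $Q(X)$ of labels. One may think of the term $\langle n,x,a_0,a_1\rangle$ below as $\psi_n(\Omega_\omega\cdot x+a_0)+a_1$.

\begin{definition}\label{def:D}
We generate \emph{terms} by starting with $0$ and forming $u=\langle n,x,u_0,u_1\rangle$ for an integer $n\geq4$, an element $x\in X$ and previous terms $u_0,u_1$. For such a $u$, put
\begin{gather*}
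\wid(u):=n,\qquad x(u):=x,\qquad\arg(u):=(x,u_0,u_1),\\
m(u):=\max\{\wid(u),\wid(u_0)\},\qquad\tp(u):=(x(u),m(u)),
\end{gather*}
where $\wid(0):=0$. We call $\wid(u)$ the \emph{width} and $\tp(u)$ the \emph{type} of~$u$. Terms are ordered lexicographically with least element~$0$. Arguments and types are ordered lexicographically as well.

The \emph{nodes} of a term are the occurrences of its non-zero subterms. They form a tree, in which the children of $u$ are those of $u_0$ and $u_1$ that differ from~$0$. A node $v$ is \emph{visible from} $u$ if it is $u$ or a descendant of $u$ and all nodes on the path from $u$ to $v$ have width at least~$\wid(u)$. The order $D(X)$ consists of the terms of width~$5$ in which each node $u$ satisfies the following:
\begin{enumerate}[label=(\roman*)]
\item we have $\wid(u_1)\leq\wid(u)$,
\item we have $\arg(v)\leq\arg(u)$ for all $v$ that are visible from~$u$,
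\item if we have $\wid(u)=4$, then $u$ has no children.
\end{enumerate}
\end{definition}

By~(i), a node $u$ and its children have width at most~$m(u)$. Condition~(ii) is the usual normal form condition for collapsing functions. It has the following effect.

\begin{lemma}\label{lem:types}
If $v$ is visible from $u$ in an element of $D(X)$, we have $\tp(v)\leq\tp(u)$.
\end{lemma}
\begin{proof}
We use induction on the distance between the nodes. By~(ii) we have $x(v)\leq x(u)$. Assume that this is an equality and that $v$ differs from~$u$. Then~(ii) yields $v_0\leq u_0$ and thus $\wid(v_0)\leq m(u)$. It remains to show $\wid(v)\leq m(u)$. Let $u'$ be the last node before $v$ on the path from $u$ that satisfies $\wid(u')\leq\wid(v)$. Then $v$ is visible from $u'$, which is visible from~$u$. We get $x(v)=x(u')=x(u)$, so that the induction hypothesis gives $m(u')\leq m(u)$. The child of $u'$ on our path has width at least $\wid(v)$ and at most~$m(u')$.
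\end{proof}

Let us now turn terms into labelled pieces. For $m\geq4$ we put $N(m):=4^m$ and $M(m):=4\cdot N(m)\cdot(N(m)-1)$. We will only use crude estimates, such as $N(m)\geq16m^2$. Let $Q(X)$ consist of the triples $(x,m,p)$ with $x\in X$, $m\geq4$ and $1\leq p\leq M(m)$, where
\begin{equation*}
(x,m,p)\leq(x',m',p')\quad:\Leftrightarrow\quad(x,m)<(x',m')\text{ or }(x,m,p)=(x',m',p').
\end{equation*}

\begin{definition}\label{def:eta}
For $a\in D(X)$, we build a plane graph $K(a)$ as follows. Each node $u$ contributes a square grid with $N=N(m(u))$ rows and columns, in which all edges are doubled. The grids of $u_0$ and $u_1$ are drawn above the one of~$u$, to the left and to the right. A node $u$ of width $n$ that is not the root has a \emph{link}, which consists of $n$ single edges. These start at the bottom vertices of the columns $N/2+1,\ldots,N/2+n$ in the grid of~$u$. They lead, without crossings, to the top vertices of the first or last $n$ columns in the grid of the parent, according to whether $u$ is the left or the right child.

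Let $P(a)$ be the truncation of~$K(a)$. The cycles that replace the vertices of $K(a)$ are called \emph{cells}. We write $\Gamma_u$ for the subgraph that arises from the grid of~$u$. Its horizontal grid edges have $M(m(u))$ ends, which we number in a way that depends on $m(u)$ only. The end with number $p$ receives the label $(x(u),m(u),p)$. We denote the resulting labelled graph by~$\eta(a)$.
\end{definition}

A doubled grid is $4$-edge-connected, and it remains $2$-edge-connected when a vertex is deleted. Each link consists of at least four disjoint edges. So Lemma~\ref{lem:truncate} ensures $\eta(a)\in W(Q(X))$. Note that each cell has two or four labelled vertices.

For the rest of this section, we fix $a,b\in D(X)$ and an immersion $\iota$ that realizes $\eta(a)\leq\eta(b)$. Let us abbreviate $G:=P(b)$. For a cell $C$ of $P(a)$, let $\overline C\subseteq V(G)$ consist of the vertices on the paths for the edges of~$C$. If an edge joins two cells, we add the inner vertices of its path to one of the two sets. Since the graphs are cubic, the sets $\overline C$ are disjoint. They are connected, and adjacent cells yield adjacent sets. By the \emph{image} of a set of cells, we mean the union of the corresponding sets~$\overline C$.

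Given a node $w$ of $b$, let $G_w$ be the subgraph induced by $\Gamma_w$ and the graphs $\Gamma_v$ for all descendants $v$ of~$w$. Let $S_w$ be the set of vertices in $\Gamma_w$ that lie on the link of~$w$ (which is empty for the root). We write $Z_w$ for the set of cells $C$ such that $\overline C$ meets~$S_w$, so that we have $|Z_w|\leq\wid(w)$. A set of cells is \emph{$w$-free} if it is disjoint from~$Z_w$. Each edge that leaves $G_w$ has an end in~$S_w$, and hence:
\begin{equation}\label{eq:free}\tag{$\star$}
\parbox{.85\textwidth}{The image of a connected $w$-free set of cells lies within $G_w$ or is disjoint from~$G_w$.}
\end{equation}
We say that a node $u$ of $a$ \emph{decides} $w$ if $w$ is the root or we have $\wid(w)\leq m(u)$. In this case $\Gamma_u$ has $w$-free rows and columns, and their union is connected. If its image lies within~$G_w$, we say that $u$ is \emph{inside}~$w$. Otherwise $u$ is \emph{outside}~$w$. Accordingly, we call $G_w$ or its complement the \emph{side} of $u$ at~$w$. This is the standard way in which a grid orients small separations, as in the theory of tangles~\cite{gm10}.

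\begin{lemma}\label{lem:sides}
The following holds for each node $u$ of~$a$.
\begin{enumerate}[label=(\alph*)]
\item If $u$ decides $w$, then all but at most $\wid(w)^2$ cells $C$ of $\Gamma_u$ are such that $\overline C$ lies within the side of $u$ at~$w$.
\item Any two nodes that $u$ is inside of lie on a common path from the root. If $u$ is inside $w$ and decides an ancestor $w'$ of $w$, then it is inside~$w'$.
\item If $u'$ is a child of $u$ with $\wid(w)<\wid(u')$, then $u$ and $u'$ decide $w$, and they have the same side at~$w$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), note that an exceptional cell lies in a row and in a column that meet~$Z_w$. For (b), consider a cell $C$ in which a $w$-free row meets a $w'$-free column. The set $\overline C$ lies within the sides of $u$ at both $w$ and~$w'$, so that these sides intersect. Both claims follow. Concerning~(c), we have $\wid(u')\leq m(u)$ and $\wid(u')\leq m(u')$. Each edge in the link of $u'$ joins a column of $\Gamma_u$ to a column of $\Gamma_{u'}$. This yields $\wid(u')>|Z_w|$ disjoint connected sets of cells. One of them is $w$-free, so that (\ref{eq:free}) applies.
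\end{proof}

Each node $u$ of $a$ is inside the root of~$b$. By~(b), there is a unique node $w^*$ of maximal distance from the root such that $u$ is inside~$w^*$. The \emph{region} $R(u)$ consists of $w^*$ and all descendants that are reached from $w^*$ by stepping to children of width above~$m(u)$. We call $w^*$ the \emph{base} of~$R(u)$. The next lemma is the only place where planarity is used in an essential way.

\begin{lemma}\label{lem:planar}
For each node $u$ of $a$, there is a $v\in R(u)$ with $\tp(u)\leq\tp(v)$.
\end{lemma}
\begin{proof}
It suffices to find a labelled vertex of $\Gamma_u$ that is mapped into $\Gamma_v$ for some $v\in R(u)$. Assume that there is none, and write $m=m(u)$ and $N=N(m)$. Each cell $C$ of $\Gamma_u$ has a labelled vertex. Its image lies outside $G_{w^*}$, or else it lies in $G_w$ for a proper descendant $w$ of the base $w^*$ with $\wid(w)\leq m$. In the second case, $u$ is outside $w$ by the choice of~$w^*$. In both cases we get a node $w(C)$, different from the root and decided by~$u$, such that $\overline C$ does not lie within the side of $u$ at~$w(C)$.

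Choose three disjoint blocks of $3m+1$ consecutive columns in~$\Gamma_u$. For $k=1,2,3$, let $C_k$ be a cell in which row $N/2$ meets the $k$-th block, and put $w_k:=w(C_k)$. The union $Z$ of the three sets $Z_{w_k}$ has at most $3m$ elements. So we find a row $B_1$ above row $N/2$, a row $B_2$ below it, and a column $E_k$ in each block, all disjoint from~$Z$. The image of $E_k$ lies within the side of $u$ at~$w_k$, while $\overline{C_k}$ does not. By~(\ref{eq:free}), the stretch of row $N/2$ from $E_k$ to $C_k$ must meet~$Z$. Let $A_k$ consist of the cells of $E_k$ strictly between $B_1$ and~$B_2$, together with the cells of this stretch that precede the first one in~$Z$. The five sets $A_1,A_2,A_3,B_1,B_2$ are connected, pairwise disjoint and disjoint from~$Z$. Each $A_k$ is adjacent to $B_1$, to $B_2$ and to a cell in~$Z$.

Consider the drawing of $G$ from Definition~\ref{def:eta}. Two consecutive edges of a link lie on a common face, and the leftmost edge of each link lies on the outer face. We thus get a planar graph $G^+\supseteq G$ if we join consecutive vertices in each set $S_w$, and if we join the leftmost vertex of each non-empty $S_w$ to one new vertex~$y$. In $G^+$, the set
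\begin{equation*}
B_3:=\{y\}\cup S_{w_1}\cup S_{w_2}\cup S_{w_3}\cup\textstyle\bigcup_{C\in Z}\overline C
\end{equation*}
is connected. It is disjoint from the images of the five sets above, as these avoid~$Z$. It is also adjacent to the image of each~$A_k$. Hence $G^+$ has a $K_{3,3}$-minor, which is impossible.
\end{proof}

We now come to the central argument. If $u$ is too large, then Lemmas~\ref{lem:types} and~\ref{lem:planar} pin it to a single grid of the same type. The labels make the immersion almost rigid on this grid, which forces the children of $u$ into the right places.

\begin{proposition}\label{prop:local}
Let $u$ and $w$ be nodes of $a$ and $b$ with $\wid(u)=\wid(w)$. If all nodes in $R(u)$ are visible from $w$, then we have $u\leq w$.
\end{proposition}
\begin{proof}
We argue by induction over~$u$. Towards a contradiction, assume $u>w$. As the widths agree, we get $\arg(u)>\arg(w)$ and hence $\tp(u)\geq\tp(w)$. Lemmas~\ref{lem:planar} and~\ref{lem:types} provide a $v\in R(u)$ with $\tp(u)\leq\tp(v)\leq\tp(w)$. So the three types coincide. Write $m=m(u)=m(v)$ and $N=N(m)$. Since $v$ and its children have width at most~$m$, we must have $R(u)=\{v\}$. Thus $u$ is inside $v$ and outside the children of~$v$. We will show $u_0\leq v_0$ and $u_1\leq v_1$. This yields $\arg(u)\leq\arg(v)\leq\arg(w)$, which is the desired contradiction.

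The graphs $\Gamma_u$ and $\Gamma_v$ carry the same labels, which are pairwise incomparable. Call a cell of $\Gamma_u$ \emph{fixed} if each of its labelled vertices is mapped to the vertex of $\Gamma_v$ with the same label. Any cell with $\overline C\subseteq\Gamma_v$ is fixed. By Lemma~\ref{lem:sides}(a), applied to $v$ and its children, at most $3m^2$ cells are not fixed.

In proving $u_0\leq v_0$, we may assume $u_0\neq0$ and $n:=\wid(v_0)\leq\wid(u_0)$. Pick a column~$j$ of $\Gamma_u$ with $m<j\leq m+3m^2+1$ in which all cells are fixed. Let $L$ consist of the columns of $\Gamma_v$ to the left of column~$j$, together with $G_{v_0}$ (which we read as empty for $v_0=0$). In view of $m<j\leq N/2$, the link of $v_0$ lies within~$L$, while the links of $v$ and $v_1$ avoid it. So each edge that leaves $L$ ends in a labelled vertex of column~$j$ in~$\Gamma_v$.

Now consider the cells of $\Gamma_u$ to the left of column~$j$, together with the cells of~$\Gamma_{u_0}$. They form a connected set. Its image avoids the labelled vertices of column~$j$ in~$\Gamma_v$, since these belong to the image of column~$j$. It meets~$L$, as the first column of $\Gamma_u$ contains a fixed cell. Therefore the entire image lies in~$L$.

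Since $u$ is outside $v_0$ or we have $v_0=0$, at most $n^2$ cells of $\Gamma_u$ have an image that meets~$G_{v_0}$. All other cells to the left of column~$j$ are fixed. Hence at most $4n^2$ labelled vertices in $L\cap\Gamma_v$ are not occupied by vertices of~$\Gamma_u$. It follows that all but at most $4n^2$ cells of $\Gamma_{u_0}$ have a labelled vertex that is mapped into~$G_{v_0}$. Due to $n\leq m(u_0)$, there are more than $5n^2$ cells in~$\Gamma_{u_0}$. This shows $v_0\neq0$. By Lemma~\ref{lem:sides}(a), it also shows that $u_0$ is inside~$v_0$.

As $u$ is outside $v_0$, part~(c) of the same lemma excludes $\wid(v_0)<\wid(u_0)$. So these widths are equal. The base of $R(u_0)$ is $v_0$ or a descendant of~$v_0$. Suppose that some node $w'$ on the path from $v_0$ to this base has width below $\wid(u_0)$. Then $u_0$ is inside $w'$ by~(b), so that $u$ is inside $w'$ by~(c). Another application of~(b) puts $u$ inside~$v_0$, which is false. The nodes of $R(u_0)$ other than the base have width above $m(u_0)\geq\wid(u_0)$. Thus all of $R(u_0)$ is visible from~$v_0$, and the induction hypothesis yields $u_0\leq v_0$.

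To get $u_1\leq v_1$, pick a column $j$ of fixed cells with $N-m-3m^2\leq j\leq N-m$. Since we have $j>N/2+m$, the link of $v_1$ is the only one that is attached to the right of this column. Now repeat the argument with left and right interchanged.
\end{proof}

It remains to apply the proposition to the two roots.

\begin{theorem}\label{thm:pieces}
For any linear order $X$, the map $\eta:D(X)\to W(Q(X))$ is a quasi embedding.
\end{theorem}
\begin{proof}
Given $\eta(a)\leq\eta(b)$ as above, consider the region of the root~$a$. Suppose that its base $w^*$ has width~$4$. Then $w^*$ has no children, so that $G_{w^*}$ has $M(4)<4^9$ labelled vertices. By Lemma~\ref{lem:sides}(a), all but $16$ of the at least $4^{10}$ cells of $\Gamma_a$ are mapped into~$G_{w^*}$. This is impossible, as each of them has a labelled vertex. Hence all nodes in $R(a)$ have width at least~$5$. By condition~(iii) of Definition~\ref{def:D}, they are visible from the root~$b$. Now Proposition~\ref{prop:local} gives $a\leq b$.
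\end{proof}

\section{From the immersion theorem to collapsing functions}\label{sect:collapse}

In this section, we lift Theorem~\ref{thm:pieces} to $\tw$ and derive the results from the introduction. We need the following material from~\cite{buchholz}. Buchholz' terms are the finite sums $a=D_{n_1}b_1+\ldots+D_{n_k}b_k$ with $n_i\leq\omega$ and previous terms~$b_i$, where $0$ is the empty sum. Summands $D_nb$ are compared lexicographically in~$(n,b)$, and sums are compared lexicographically as sequences. This yields a linear order~$\prec$. For $a$ as given, one puts
\begin{equation*}
\mathsf G_n(a):=\textstyle\bigcup\{\{b_i\}\cup\mathsf G_n(b_i)\,|\,n_i\geq n\}.
\end{equation*}
The term $a$ belongs to $\ot$ if its summands are weakly decreasing and each $b_i$ belongs to $\ot$ and lies strictly above all elements of $\mathsf G_{n_i}(b_i)$. The symbol $D_n$ denotes the function~$\psi_n$. In particular, $\psi_0(\Omega_\omega\cdot\Omega_\nu)$ is the order type of the terms in $\ot$ below $D_0D_\omega D_\nu0$.

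Fix $\nu\in\{1,2,3\}$. Let $B$ consist of the terms in $\ot$ in which every subterm $D_\omega e$ satisfies $e\prec D_\nu0$, and put $A:=\{a\in B\,|\,a\prec D_\nu0\}$. We observe that $A$ contains each $a\in\ot$ below $D_0D_\omega D_\nu0$. Indeed, the summands of $a$ have the form $D_0b$ with $b\prec D_\omega D_\nu0$. Any subterm $D_\omega e$ is a summand of such a $b$ or of an element of~$\mathsf G_0(b)$. This yields $D_\omega e\preceq b$ and hence $e\prec D_\nu0$.

Let $X$ be the set of weakly decreasing finite sequences in~$A$, with the lexicographic order. Each $c\in B$ with $0\prec c\prec D_\omega0$ can be uniquely written as
\begin{equation*}
c=D_nb+r\qquad\text{with}\qquad b=D_\omega e_1+\ldots+D_\omega e_k+b'\quad\text{and}\quad b'\prec D_\omega0.
\end{equation*}
We put $\ind(c):=n<\omega$ and $\arg(c):=(x,b',r)$ with $x:=\langle e_1,\ldots,e_k\rangle\in X$. The terms $e_1,\ldots,e_k,b',r$ are the \emph{components} of~$c$. They are shorter than~$c$ and lie in $B$ below~$D_\omega0$. Note that the lexicographic order of the triples $\arg(c)$ agrees with that of the pairs $(b,r)$, and that $\prec$ is the lexicographic order of the pairs $(\ind(c),\arg(c))$.

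\begin{lemma}\label{lem:chains}
Consider non-zero terms $c_0,\ldots,c_k$ with $k\geq1$, each of which is a component of the previous one. If we have $\ind(c_i)\geq\ind(c_0)$ for all $i$, then we get $\arg(c_k)<\arg(c_0)$.
\end{lemma}
\begin{proof}
Write $c_i=D_{n_i}b_i+r_i$ and $n=n_0$. First assume $c_1=r_0$. As summands decrease weakly, we have $n_1=n$ and $c_1\prec c_0$. This gives $\arg(c_1)<\arg(c_0)$, and we conclude by induction on~$k$. In the remaining case we have $\mathsf G_n(c_1)\subseteq\mathsf G_n(b_0)$. Due to $n_i\geq n$, we also have $b_i\in\mathsf G_n(c_i)$ and $\mathsf G_n(c_{i+1})\subseteq\mathsf G_n(c_i)$. Thus $b_k$ lies in $\mathsf G_n(b_0)$, which entails $b_k\prec b_0$.
\end{proof}

We translate the terms $c\in B$ below $D_\omega0$ into terms in the sense of Definition~\ref{def:D}. Put $\tr(0):=0$ and, for $\arg(c)=(x,b',r)$,
\begin{equation*}
\tr(c):=\begin{cases}
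\langle4,\langle c\rangle,0,0\rangle&\text{if }\ind(c)<\nu,\\
\langle\ind(c)+5,x,\tr(b'),\tr(r)\rangle&\text{if }\ind(c)\geq\nu.
\end{cases}
\end{equation*}
For non-zero $a\in A$ with $\arg(a)=(x,b',r)$, we set $\rho(a):=\langle5,x,\tr(b'),\tr(r)\rangle$.

\begin{lemma}\label{lem:rho}
We have $\rho(a)\in D(X)$, and $\rho(a)\leq\rho(a')$ entails $\arg(a)\leq\arg(a')$.
\end{lemma}
\begin{proof}
A straightforward induction shows that $\tr$ is strictly increasing, which yields the second claim. Condition~(iii) of Definition~\ref{def:D} holds by construction, and (i) holds because summands decrease weakly. Condition~(ii) is trivial at nodes of width~$4$. Any other node is $\rho(c)$ or $\tr(c)$ for some~$c$. A path from it to a different visible node corresponds to a chain of components with indices at least $\max\{\ind(c),\nu\}$. So (ii) follows from Lemma~\ref{lem:chains}.
\end{proof}

The labels of $\eta(\rho(a))$ lie in $Q(X)$. We will code them by prisms, using the auxiliary element $d:=\kappa(0,(\Pi_4,\emptyset))$ of $\tw$ to record their last coordinate.

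\begin{definition}\label{def:f}
The maps $f:A\to\tw$ and $g:Q(X)\to\tw$ are given by the following simultaneous recursion.
\begin{enumerate}[label=(\roman*)]
\item We put $f(0):=\kappa(0,(\Pi_5,\emptyset))$. For $a\neq0$, the element $f(a)$ has level $\ind(a)$. Its body arises from $\eta(\rho(a))$ when each label $q$ is replaced by~$g(q)$.
\item For $q=(\langle e_1,\ldots,e_k\rangle,m,p)$, the element $g(q)$ has level $\nu-1$. Its body is the prism $\Pi_\ell$ with $\ell=k+m\cdot M(m)+p$, in which $k$ vertices have the labels $f(e_1),\ldots,f(e_k)$ and $M(m)-p$ further vertices have the label~$d$.
\end{enumerate}
\end{definition}

To justify the recursion, let $e$ be an entry of a sequence that occurs in a label of $\eta(\rho(a))$. By the definitions of $\rho$ and $\tr$, we reach $e$ from $a$ by a chain of components, in which all intermediate terms have index at least~$\nu$. In particular, $e$ is shorter than~$a$. The next result is our counterpart of~\cite[Theorem~4.4]{freund}.

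\begin{theorem}\label{thm:lift}
Consider $a,a'\in A$ with $a\neq0$. If $t$ is a witness for $f(a)\leq f(a')$, then we have $a\preceq a'$. If $t$ is a proper node of $f(a')$, we even have $a\prec a'$.
\end{theorem}
\begin{proof}
We use induction on the length of~$a$. As a first step, we show
\begin{equation}\label{eq:labels}\tag{$\dag$}
g(q)\leq g(q')\quad\Rightarrow\quad q\leq q'
\end{equation}
for any label $q=(x,m,p)$ of $\eta(\rho(a))$ and any $q'=(x',m',p')\in Q(X)$. The induction hypothesis is available for the non-zero entries of~$x$. Note that no value of $f$ or $g$ is below~$d$, since the piece of $d$ has too few vertices. Let $s$ be a witness for $g(q)\leq g(q')$.

Assume that $s$ is proper. It is then a node of $f(e')$ for an entry $e'$ of~$x'$, and all nodes on the path from $f(e')$ to $s$ have the maximal level~$\nu-1$. For each entry $e$ of~$x$, we have $f(e)\leq s'$ for some label $s'$ of~$s$. So $f(e')$ has a proper node, which shows $e'\neq0$. A witness for $f(e)\leq s'$ is a proper node of $f(e')$ and a witness for $f(e)\leq f(e')$. We thus get $e\prec e'$, either because of $e=0$ or by the induction hypothesis. As $e$ was arbitrary, we obtain $x<x'$ and hence $q\leq q'$.

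Now assume that $s$ is $g(q')$ itself. By the induction hypothesis, the immersion between the bodies maps the entries of $x$ injectively to entries of $x'$ that are at least as large. Since the sequences decrease weakly, we get $x\leq x'$. If they are equal, we count the vertices and the labelled vertices of the two prisms, to obtain
\begin{equation*}
m\cdot M(m)+p\leq m'\cdot M(m')+p'\qquad\text{and}\qquad M(m)-p\leq M(m')-p'.
\end{equation*}
The first inequality entails $m\leq m'$. For $m=m'$, the two inequalities yield $p=p'$. This completes the proof of~(\ref{eq:labels}).

Let us turn to the witness~$t$. The piece of $f(a)$ has a large grid as a minor. It cannot be immersed into a prism, because prisms have tree-width at most four and immersions between cubic graphs yield minors. Hence we have $t=f(a'')$ for some $a''\neq0$, and in particular $a'\neq0$. By~(\ref{eq:labels}), the inequality between the bodies gives $\eta(\rho(a))\leq\eta(\rho(a''))$. Theorem~\ref{thm:pieces} and Lemma~\ref{lem:rho} yield $\arg(a)\leq\arg(a'')$.

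As $t$ is a witness, we have $\ind(a)\leq\ind(a')$. If this inequality is strict, we get $a\prec a'$. So assume that the indices agree. If $t$ is the root, then we may take $a''=a'$, which gives $a\preceq a'$. Otherwise, the path from $f(a')$ to $t$ alternates between values of $f$ and~$g$, and all its nodes have level at least $\ind(a')$. By the observation after Definition~\ref{def:f}, it induces a chain of components from $a'$ to $a''$ with indices at least~$\ind(a')$. Lemma~\ref{lem:chains} yields $\arg(a'')<\arg(a')$, so that we get $a\prec a'$.
\end{proof}

We can now combine our results.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume that $a_0\succ a_1\succ\ldots$ is an infinite sequence in $\ot$ below $D_0D_\omega D_\nu0$. Its members are non-zero elements of $A$ with index~$0$. The graphs $G_i:=I(f(a_i))$ are planar with maximum degree at most $\nu+3$. By the immersion theorem for this class, some $G_i$ is immersed into a $G_j$ with $i<j$. Theorem~\ref{thm:graphs} yields $f(a_i)\leq f(a_j)$. By Theorem~\ref{thm:lift} we get $a_i\preceq a_j$, against the assumption.
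\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:threshold}]
We have $\psi_0(\Omega_\omega\cdot\varepsilon_0)<\psi_0(\Omega_\omega\cdot\Omega_1)$. By Theorem~\ref{thm:main} and the cited ordinal analysis, the immersion theorem for planar graphs of maximum degree at most four implies the consistency of $\pica$. So G\"odel's theorem covers the case of $\Delta\geq4$. On the other hand, $\pica$ proves that $\psi_0(\Omega_\omega)$ is well founded. This is equivalent to the minor theorem for planar graphs, over $\mathsf{ACA}_0$ (see~\cite{frs} and~\cite[Section~2]{kr}). If a graph of maximum degree at most three is a minor of~$G$, then it is a topological minor of~$G$, and hence it is immersed into~$G$.
\end{proof}

The final proof uses Friedman's method of slowing down a sequence (cf.~\cite{simpson85}).

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The statement follows from the immersion theorem by K\H{o}nig's lemma. Working in $\pica$, we show that it excludes primitive recursive descending sequences $a_0\succ a_1\succ\ldots$ in $\psi_0(\Omega_\omega\cdot\Omega_1)$. As before, this entails unprovability. Given such a sequence, put $G_i:=I(f(a_i))$ with $\nu=1$.

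Let $F_1(n):=2n+1$, and let $F_{h+1}(n)$ be the result of applying $F_h$ to $n$ exactly $n+1$ times. For all $h\geq1$ and $n$, there is a lexicographically descending sequence of $F_h(n)-n$ vectors in $\mathbb N^h$, such that the vector at position $j\geq0$ has entries at most~$n+j$. To get it, let the first entry run from $n$ down to~$0$. For each of its values, list the sequence for $h-1$ that starts with the current bound. As the functions $F_h$ majorize the primitive recursive ones, we can fix an $h$ with $F_h(i)-i\geq|V(G_i)|+i+2$ for all $i\geq1$.

Put $K:=(h+1)^2$. For $v=(v_h,\ldots,v_1)$ and $r<K$, let $L(v,r)$ be the forest with $r$ isolated vertices and $v_k$ paths on $k+1$ vertices for each~$k$. An immersion of $L(v,r)$ into $L(v',r')$ entails $(v,r)\leq(v',r')$ in the lexicographic order. To see this, consider the largest size of path that occurs with different multiplicities. The longer paths of $L(v',r')$ are completely filled by those of $L(v,r)$, so that the paths of this size must be mapped onto each other.

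We list graphs in stages $i=0,1,\ldots$. In stage~$i$, we run through the vectors $v$ of the sequence for $n=i+1$. For each of them and for $r=K-1,\ldots,0$, we list the disjoint union of $G_i$ and $L(v,r)$. If $v$ has position~$j$, this graph has at most $|V(G_i)|+K\cdot(i+2)+K\cdot j$ vertices. It is preceded by at least $K\cdot j$ graphs from its own stage. For $i\geq1$, the previous stage has length at least $K\cdot(|V(G_i)|+i+2)$. So our list obeys the size bound of the corollary with $c=|V(G_0)|+2K$.

Suppose that a graph from stage $i$ is immersed into a later one from stage~$i'$. As $G_i$ is connected and has vertices of degree three, it is immersed into~$G_{i'}$. This yields $a_i\preceq a_{i'}$ and thus $i=i'$. But then $G_i$ occupies all vertices of~$G_{i'}$, so that the first forest is immersed into the second. This is impossible, since the pairs $(v,r)$ descend within each stage. Hence the statement of the corollary fails for~$c$.
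\end{proof}

\begin{thebibliography}{99}

\bibitem{buchholz}
W.~Buchholz, \emph{A new system of proof-theoretic ordinal functions}, Annals of Pure and Applied Logic \textbf{32} (1986), 195--207.

\bibitem{bfps}
W.~Buchholz, S.~Feferman, W.~Pohlers, and W.~Sieg, \emph{Iterated inductive definitions and subsystems of analysis: recent proof-theoretical studies}, Lecture Notes in Mathematics, vol.~897, Springer, 1981.

\bibitem{bs}
W.~Buchholz and K.~Sch\"utte, \emph{Proof theory of impredicative subsystems of analysis}, Bibliopolis, Naples, 1988.

\bibitem{freund}
A.~Freund, \emph{Reverse mathematics of a uniform Kruskal-Friedman theorem}, 2021, arXiv:2112.08727.

\bibitem{frw}
A.~Freund, M.~Rathjen, and A.~Weiermann, \emph{Minimal bad sequences are necessary for a uniform Kruskal theorem}, Advances in Mathematics \textbf{400} (2022), arXiv:2001.06380.

\bibitem{fom}
H.~Friedman, \emph{274: Subcubic graph numbers}, posting to the Foundations of Mathematics mailing list, 1~April 2006.

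\bibitem{frs}
H.~Friedman, N.~Robertson, and P.~Seymour, \emph{The metamathematics of the graph minor theorem}, Logic and Combinatorics, Contemporary Mathematics, vol.~65, American Mathematical Society, 1987, pp.~229--261.

\bibitem{kriz}
I.~K\v{r}\'{i}\v{z}, \emph{Well-quasiordering finite trees with gap-condition. Proof of Harvey Friedman's conjecture}, Annals of Mathematics \textbf{130} (1989), 215--226.

\bibitem{krombholz}
M.~Krombholz, \emph{Proof theory of graph minors and tree embeddings}, PhD thesis, University of Leeds, 2018.

\bibitem{kr}
M.~Krombholz and M.~Rathjen, \emph{Upper bounds on the graph minor theorem}, Well-Quasi Orders in Computation, Logic, Language and Reasoning, Trends in Logic, vol.~53, Springer, 2020, arXiv:1907.00412.

\bibitem{nw}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering trees}, Theory of Graphs and its Applications (Smolenice, 1963), Czechoslovak Academy of Sciences, Prague, 1964, pp.~83--84.

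\bibitem{gm10}
N.~Robertson and P.~Seymour, \emph{Graph minors. X. Obstructions to tree-decomposition}, Journal of Combinatorial Theory, Series B \textbf{52} (1991), 153--190.

\bibitem{gm23}
N.~Robertson and P.~Seymour, \emph{Graph minors XXIII. Nash-Williams' immersion conjecture}, Journal of Combinatorial Theory, Series B \textbf{100} (2010), 181--205.

\bibitem{simpson85}
S.~Simpson, \emph{Nonprovability of certain combinatorial properties of finite trees}, Harvey Friedman's Research on the Foundations of Mathematics, North-Holland, 1985, pp.~87--117.

\bibitem{simpson09}
S.~Simpson, \emph{Subsystems of second order arithmetic}, 2nd ed., Cambridge University Press, 2009.

\end{thebibliography}

\end{document}
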